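\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Shrinking targets, Poisson approximation, geodesic flow]{Shrinking targets in hyperbolic flows and sharp logarithm laws for the geodesic flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in a flow with a symbolic model, the times needed to hit a family of shrinking targets are approximated almost surely by the hitting times of a single Poisson process. The flow need not be mixing. This gives a logarithm law with exact constant, at almost every target, for every hyperbolic ergodic component of a volume preserving flow without fixed points, and in particular for the geodesic flow on the regular set of a rank one manifold. In negative curvature the approximation holds at every target point with a power saving, and gives an exact integral test for the slowest approach of a typical geodesic.
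\end{abstract}

\subjclass{37D40; 37D25; 37A50; 60G70}
\keywords{Flows; logarithm laws; shrinking targets; Poisson approximation; geodesic flow}
\maketitle

\section{Introduction}

Let $\Phi^t$ be a continuous flow on a compact metric space $X$, preserving a probability $\mu$. Given a Lipschitz function $f:X\to[0,\infty)$, consider the targets $B_l=\{f<l\}$, the hitting times and the closest approach
\[
\tau(x,B_l)=\inf\{t\ge0:\Phi^tx\in B_l\},\qquad D_t(x)=\min_{0\le s\le t}f(\Phi^sx).
\]
A logarithm law is a statement of the form
\begin{equation}\label{loglaw}
\lim_{l\to0}\frac{\log\tau(x,B_l)}{-\log l}=d\qquad\text{for almost every }x.
\end{equation}
The subject goes back to Sullivan's work on cusp excursions \cite{Su}; see \cite{Ma,HP} for targets inside a negatively curved manifold. Galatolo and Nisoli \cite{GN} proved \eqref{loglaw} for targets in a transverse section of a flow with superpolynomial decay of correlations. There $d$ is the scaling exponent of the measure of the points that reach the target in a short time. Using Liverani's theorem \cite{Li} they deduced the following.

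\begin{theorem}[Galatolo--Nisoli]\label{gn}
Let $M$ be a closed negatively curved manifold of dimension $n$, let $p\in M$, and let $U_r(p)$ be the set of unit vectors based in the ball $B(p,r)$. For Liouville almost every $x$, $\log\tau(x,U_r(p))/(-\log r)\to n-1$ as $r\to0$.
\end{theorem}

Such a law determines $\tau$ up to a factor $l^{o(1)}$. Later work has looked inside this factor. Dolgopyat, Fayad and Liu \cite{DFL} proved Poisson limit laws and a multiple Borel--Cantelli lemma for systems that are exponentially mixing of all orders, including the flows of Theorem \ref{gn}. This describes the unusually \emph{short} hitting times. The unusually \emph{long} ones are the subject of the ``eventually always hitting'' problem, studied in constant curvature by Kelmer \cite{Ke} and in mixing systems in \cite{KKR}. For independent variables they are governed by the Robbins--Siegmund criterion \cite{Kl}. Holland, Kirsebom, Kunde and Persson \cite{HKKP} established this criterion for a class of interval maps, under regularity conditions on the radii, and obtained partial results for hyperbolic systems.

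Another line of work weakens the mixing assumption. Limit laws in distribution are known for Young towers with exponential or polynomial tails \cite{CC,PS}. Inducing removes the need for a rate in the case of interval maps \cite{BSTV,BT} and of certain billiards \cite{BS}.

In this paper we sharpen the conclusion and dispense with the decay of correlations of the flow. In Theorem \ref{main} we will see that \emph{if the flow has a symbolic model, then the whole function $l\mapsto\tau(x,B_l)$ is almost surely asymptotic to the corresponding function for a Poisson process.} Nothing is asked of the return time in the model beyond integrability and a positive lower bound.

As a first application (Theorem \ref{volume}), \emph{for every hyperbolic ergodic component of a volume preserving flow without fixed points, and for balls around almost every point,}
\begin{equation}\label{lil}
\limsup_{l\to0}\frac{\kappa\,l^d\,\tau(x,B_l)}{\log\log(1/l)}=1\qquad\text{for almost every }x,
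\end{equation}
with an explicit $\kappa$. We also obtain \eqref{loglaw}, the exponential limit law and a Khintchine dichotomy. The same holds for balls in a rank one manifold of nonpositive curvature and regular geodesics (Theorem \ref{rankone}), where no rate of mixing is known in general.

As a second application (Theorem \ref{negative}), in the setting of Theorem \ref{gn} and for every $p$, the Poisson approximation holds with relative errors $r^\delta$. This gives the exact Robbins--Siegmund criterion. For example, with $b_k$ the volume of the unit ball of $\mathbb R^k$ and $\kappa=b_{n-1}/\Vol(M)$, almost every geodesic satisfies
\begin{equation}\label{second}
\limsup_{t\to\infty}\frac{\kappa\,t\,D_t^{\,n-1}-\log\log t}{\log\log\log t}=2.
\end{equation}

To our knowledge the almost sure approximation, the results for general hyperbolic volumes, and \eqref{lil}--\eqref{second} for geodesic flows are new. A rapidly mixing flow is not known to have a symbolic model, so Theorem \ref{main} does not formally contain the abstract theorem of \cite{GN}. It strengthens that theorem, when $d>0$, for all transitive Anosov flows with an equilibrium measure, hence in all the applications given there.

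Several ingredients are borrowed. Strong approximation of \emph{independent} maxima is due to Deheuvels \cite{De}. The effective intensity used below is O'Brien's \cite{OB}. The passage from a section to the flow is as in \cite{GN}, and the treatment of short returns at typical centres follows ideas of Collet \cite{Co} and of \cite{BSTV}.

\section{Poisson approximation, symbolic models, crowded entries}

The letters $C,c$ denote positive constants which may change from line to line.

\begin{definition}\label{model}
A \textbf{symbolic model} of $(X,\Phi,\mu)$ consists of a space $\Omega$ of two-sided sequences over a countable alphabet, invariant under the shift $\sigma$, an invariant probability $\nu$, a roof $\rho:\Omega\to[\rho_0,\infty)$ with $\rho_0>0$ and $\bar\rho=\int\rho\,d\nu<\infty$, and a measurable map $\pi:\Omega\to X$ with $\pi\sigma\omega=\Phi^{\rho(\omega)}\pi\omega$. We require, for some $\theta<1$:
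\begin{enumerate}
\item[(M1)] $\mu$ is the image of $\hat\mu=\bar\rho^{-1}d\nu\,ds$ on $\{(\omega,s):0\le s<\rho(\omega)\}$ under $(\omega,s)\mapsto\Phi^s\pi\omega$;
\item[(M2)] if $\omega_j=\omega'_j$ for $|j|\le k$, the arcs $\Gamma(\omega)=\{\Phi^s\pi\omega:0\le s\le\rho(\omega)\}$ and $\Gamma(\omega')$ are at Hausdorff distance at most $C\theta^k$;
\item[(M3)] the joint law of $(\omega_j)_{j\le0}$ and $(\omega_j)_{j\ge k}$ is within $C\theta^k$, in total variation, of the product of their laws.
\end{enumerate}
The model is \textbf{bounded} if $\rho$ is bounded and $|\rho(\omega)-\rho(\omega')|\le C\theta^k$ in (M2).
\end{definition}

We call $\Gamma(\sigma^j\omega)$ \emph{arc $j$}, and put $S_n=\sum_{j=0}^{n-1}\rho\circ\sigma^j$. Let $\Pi$ be a Poisson process of unit intensity on $(0,\infty)^2$, whose coordinates we call time and height. Set
\[
T(u)=\min\{t:(t,y)\in\Pi,\ y\le u\},\qquad m(t)=\min\{y:(s,y)\in\Pi,\ s\le t\}.
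\]
Thus $T(u)$ is exponential with mean $1/u$, and $T(u)\le t$ if and only if $m(t)\le u$. Finally let $\cC_l=\{x:\tau(x,B_l)<1\}$. The main general result is the following.

\begin{theorem}\label{main}
Suppose that the flow has a symbolic model and that, for some $a>0$, $0<\mu(\cC_l)\le l^a$ for all small $l$. Then there are a positive function $\Lambda$ and a coupling of $\Pi$ with a point $x$ of law $\mu$ such that almost surely, for every $\eps>0$ and all sufficiently small $l$,
\begin{equation}\label{sandwich}
(1-\eps)\,T\big((1+\eps)\Lambda(l+l^2)\big)\le\tau(x,B_l)\le(1+\eps)\,T\big((1-\eps)\Lambda(l)\big).
\end{equation}
If the model is bounded, one can take $\eps=l^\delta$ for some $\delta>0$, and
\begin{equation}\label{size}
c\,\frac{\mu(\cC_{l/2})}{\log^2\mu(\cC_{l/2})}\le\Lambda(l)\le C\mu(\cC_l).
\end{equation}
\end{theorem}

No regularity or non-recurrence of the targets is assumed; any clustering of visits is absorbed in $\Lambda$. We recall two facts for the proof. The Borel--Cantelli lemma along $u=2^{-k}$ gives
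\begin{equation}\label{poissonlog}
\lim_{u\to0}\frac{\log T(u)}{-\log u}=1\quad\text{almost surely.}
\end{equation}
The second fact is Goldstein's coupling theorem \cite{Go}.

\begin{proposition}[Goldstein]\label{gold}
If two laws on $\mathbb R^{\mathbb N}$ agree on the tail $\sigma$-field, they can be coupled so that almost surely the two sequences coincide from some index on.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y(\omega)=\min_{\Gamma(\omega)}f$ and $Q(l)=\nu(Y<l)$. If arc $0$ meets $B_l$, then arcs $-1$ and $0$ together spend a time at least $\min(1,\rho_0)$ in $\cC_l$. By (M1),
\begin{equation}\label{Q}
0<Q(l)\le C\mu(\cC_l)\le Cl^a.
\end{equation}
For a bounded model we also have $\mu(\cC_l)\le CQ(l)$, since a unit of time involves a bounded number of arcs.

\emph{Step 1: targets depending on finitely many symbols.} Let $Y_k(\omega)$ be the supremum of $Y$ over the sequences that agree with $\omega$ for $|j|\le k$. It is nonincreasing in $k$. By (M2) there is $k_0$ such that $0\le Y_k-Y\le e^{-2\sqrt k}/8$ for $k\ge k_0$. Let $k(\omega)$ be the first $k\ge k_0$ with $Y_k(\omega)\ge e^{-\sqrt k}$, and put $\tilde Y=Y_{k(\omega)}$. If there is no such $k$, then $Y=0$ and we put $\tilde Y=0$. In both cases $\tilde Y-Y\le\min(\tilde Y,\tilde Y^2)/8$, so $Y\le\tilde Y\le Y+Y^2$. The sets $A_l=\{\tilde Y<l\}$ therefore satisfy
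\begin{equation}\label{incl}
A_l\subset\{Y<l\}\subset A_{l+l^2}.
\end{equation}
If $K\ge k_0$ and $e^{-\sqrt K}\le l$, then $A_l$ depends only on the symbols with $|j|\le K$. Indeed these symbols decide whether $k(\omega)\le K$. If so they determine $\tilde Y$, and if not $\tilde Y\le Y_K<e^{-\sqrt K}\le l$.

\emph{Step 2: the intensity.} Write $p=p(l)=\nu(A_l)$, so that $Q(l/2)\le p\le Q(l)$ for small $l$. Put $g=\lceil 20a^{-2}\log^2p\rceil$. By \eqref{Q}, $g\ge4\lceil\log^2l\rceil$ for small $l$. Step 1 and (M3) then give
\begin{equation}\label{pair}
\nu(A_l\cap\sigma^{-j}A_l)\le p^2+C\theta^{g/2}\le2p^2\qquad(j\ge g).
\end{equation}
Let $e_j$ be the measure of the set of $\omega\in A_l$ with $\sigma\omega,\dots,\sigma^j\omega\notin A_l$. Define
\[
q=q(l)=e_g,\qquad\Lambda(l)=q(l)/\bar\rho,\qquad P(n)=\nu\Big(\bigcup_{j=0}^{n-1}\sigma^{-j}A_l\Big).
\]
Splitting according to the last visit gives $P(n)=e_0+\dots+e_{n-1}$. The $e_j$ are nonincreasing, $e_0=p$, and $q-e_j\le2jp^2$ by \eqref{pair}. Hence
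\[
nq-n^2p^2\le P(n)\le nq+gp.
\]
Bonferroni's inequality for the $4g$ times $0,g,\dots,(4g-1)g$ gives $P(4g^2)\ge4gp-16g^2p^2$. Comparing with the upper bound, we get $p/(2g)\le q\le p$ for small $l$. It follows that
\begin{equation}\label{linear}
\Big|\frac{P(n)}{nq}-1\Big|\le\frac{2g^2}{n}+2gnp,
\end{equation}
and that
\begin{equation}\label{sizeQ}
c\,Q(l/2)/\log^2Q(l/2)\le\Lambda(l)\le CQ(l).
\end{equation}
This proves \eqref{size}.

\emph{Step 3: the coupling.} Let $I_i$ be the set of integers in $[i^2,(i+1)^2)$, and let $I'_i$ be $I_i$ without its last $\lceil\sqrt i\rceil$ elements. Put $l_i=\exp(-i^{1/5})$ and
\[
\xi_i=\max\Big(l_i,\ \min_{j\in I'_i}\tilde Y\circ\sigma^j\Big),\qquad G_i(l)=\nu(\xi_i<l).
\]
By Step 1, $\xi_i$ depends only on the symbols within distance $\max(k_0,\lceil i^{2/5}\rceil)$ of $I'_i$. For large $i$ the windows of $\xi_i$ and $\xi_{i+1}$ are at least $\sqrt i/2$ apart. By (M3) and induction, the $\nu$-law of $(\xi_i)_{i\ge I}$ is within $C\sum_{i\ge I}\theta^{\sqrt i/2}$ of the product of its marginals. This tends to $0$ as $I\to\infty$, so the two laws agree on the tail $\sigma$-field, which is trivial by Kolmogorov's law.

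Now draw $(\omega,s)$ according to $\hat\mu$ and put $x=\Phi^s\pi\omega$. The law of $\omega$ is equivalent to $\nu$, so it gives the same probabilities to tail events. By Proposition \ref{gold}, on an enlarged space there are independent variables $\xi_i^*$, with $\xi_i^*$ having the $\nu$-law of $\xi_i$, such that almost surely $\xi_i^*=\xi_i(\omega)$ for all large $i$.

Randomizing at the atoms of these laws, we obtain independent uniform variables $V_i$ such that for all $l$
\[
V_i<G_i(l)\ \Longrightarrow\ \xi_i^*<l\ \Longrightarrow\ V_i\le G_i(l).
\]
The variables $H_i=-\log(1-V_i)/(2i+1)$ are independent and exponential with rates $2i+1$. We can therefore construct a unit Poisson process whose lowest height in the strip $[i^2,(i+1)^2)\times(0,\infty)$ is $H_i$. Until the last step, $T$ refers to this process.

Call $i$ \emph{admissible} for $l$ if $p^{-2/5}\le i\le p^{-3/5}$. For small $l$ and admissible $i$ we have $l>l_i$, by \eqref{Q}. So $G_i(l)=P(|I'_i|)$, where $|I'_i|=(2i+1)(1+O(p^{1/5}))$ and $G_i(l)\le3p^{2/5}$. By \eqref{linear},
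\[
-\log(1-G_i(l))/(2i+1)=q\,(1+O(p^{1/5})).
\]
Put $\eta=p^{1/6}$. Almost surely, for all small $l$ and all admissible $i$,
\begin{equation}\label{block}
H_i\le(1-\eta)q\ \Longrightarrow\ \sigma^j\omega\in A_l\text{ for some }j\in I'_i\ \Longrightarrow\ H_i\le(1+\eta)q.
\end{equation}

\emph{Step 4: the discrete hitting time.} Let $\tilde n(l)=\min\{j\ge0:\sigma^j\omega\in A_l\}$. Almost surely it is finite and tends to infinity as $l\to0$. The nested union $W(u)=\bigcup\{A_l:p(l)\le u\}$ has measure at most $u$. By Borel--Cantelli, almost surely:
\begin{itemize}
\item $\sigma^j\omega\notin W(j^{-1.1})$ for large $j$, whence $\tilde n(l)\ge p^{-0.9}$ for small $l$;
\item $\sigma^j\omega\notin W(i^{-5/3})$ for large $i$ and all $j\in I_i\setminus I'_i$. So for small $l$ and admissible $i$, no visit to $A_l$ occurs in $I_i\setminus I'_i$.
\end{itemize}
Let $l$ be small. By \eqref{poissonlog} and $p/(2g)\le q\le p$, the index $i=\lfloor T((1-\eta)q)^{1/2}\rfloor$ is admissible. The first implication in \eqref{block} gives $\tilde n(l)<(i+1)^2$. Hence $i'=\lfloor\tilde n(l)^{1/2}\rfloor$ is admissible too, and $\tilde n(l)\in I'_{i'}$. The second implication gives $T((1+\eta)q)<(i'+1)^2$. Since $i,i'\ge p^{-2/5}$, we conclude that
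\begin{equation}\label{discrete}
(1-p^{1/3})\,T((1+\eta)q)\le\tilde n(l)\le(1+p^{1/3})\,T((1-\eta)q).
\end{equation}

\emph{Step 5: the flow.} Let $n\ge0$ be the index of the first arc meeting $B_l$. By \eqref{incl}, $\tilde n(l+l^2)\le n\le\tilde n(l)$. For small $l$ we have $n\ge1$, so $S_n\le\tau(x,B_l)+s\le S_{n+1}$. The ergodic theorem gives $\tau(x,B_l)=\bar\rho n(1+o(1))$. Let $\Pi$ be the image of our Poisson process under the area preserving map $(t,y)\mapsto(\bar\rho t,y/\bar\rho)$. Then \eqref{discrete} becomes \eqref{sandwich}.

In a bounded model, (M3) shows that the correlations of $\rho$ decay exponentially, so $\operatorname{Var}S_n=O(n)$. Chebyshev's inequality along $n=k^4$ and Borel--Cantelli give $S_n=\bar\rho n+O(n^{3/4})$ almost surely. Since $p\le Cl^a$ and $n\ge cl^{-0.9a}$, all the relative errors above are bounded by a positive power of $l$.
\end{proof}

\begin{remark}
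For a bounded model, \eqref{sandwich}, \eqref{size} and \eqref{poissonlog} give \eqref{loglaw} whenever $\log\mu(\cC_l)/\log l\to d>0$. This includes the targets $\{y\in V:f(y)<l\}$ of \cite{GN}, where $V$ is a transverse section and some $\{f\le l_0\}$ is compact in $V$. Extend $f$ to a flow box by $f(\Phi^sy)=f(y)+|s|$ and truncate it at a small constant. For small $l$, this changes the hitting times of typical points by at most $l$.
\end{remark}

We next give a way to compute $\Lambda$. A \emph{visit} is a connected component of $\{t:\Phi^tx\in B_l\}$, and an \emph{entry} is its left endpoint. Fix $d>0$. An entry at a time in $[S_j,S_{j+1})$ belongs to arc $j$. We call it \emph{crowded} if a later entry belongs to an arc of index at most $j+l^{-d/10}$. Let $\lambda(l)$ and $\lambda^*(l)$ be the mean numbers of entries and of crowded entries per unit time. By (M1), the corresponding $\nu$-means per arc are $\bar\rho\lambda(l)$ and $\bar\rho\lambda^*(l)$.

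\begin{proposition}\label{identify}
Suppose that the flow has a symbolic model and that all visits are shorter than $\rho_0$ when $l$ is small. If $\lambda(l)\sim\kappa l^d$ with $\kappa>0$ and $\lambda^*(l)=o(l^d)$, then Theorem \ref{main} applies and $\Lambda(l)\sim\kappa l^d$. If $\lambda(l)-\kappa l^d$ and $\lambda^*(l)$ are $O(l^{d+\delta})$, then $\Lambda(l)=\kappa l^d+O(l^{d+\delta'})$ for some $\delta'>0$.
\end{proposition}

\begin{proof}
A point of $\cC_l$ has an entry in $(-\rho_0,1)$. So $0<\mu(\cC_l)\le(1+\rho_0)\lambda(l)$, and the theorem applies. Let $Q(l,n)$ be the probability that one of the arcs $0,\dots,n-1$ meets $B_l$. For $n\le l^{-d/10}$,
\begin{equation}\label{entries}
n\bar\rho\,(\lambda(l)-\lambda^*(l))\le Q(l,n)\le(n+1)\bar\rho\,\lambda(l).
\end{equation}
The lower bound holds because these arcs contain at most one entry that is not crowded. The upper bound holds because a visit meeting them has its entry in one of the arcs $-1,\dots,n-1$.

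By \eqref{incl}, $Q(l-l^2,n)\le P(n)\le Q(l,n)$. Taking $n=1$ gives $p\asymp l^d$. Taking $n=\lfloor l^{-d/10}\rfloor$, \eqref{linear} gives $P(n)=n\bar\rho\Lambda(l)(1+O(l^{d/20}))$. Now compare with \eqref{entries} at $l$ and at $l-l^2$.
\end{proof}

Almost sure properties of $\Pi$ can now be transferred to the flow.

\begin{corollary}\label{laws}
In Theorem \ref{main}, suppose that $\Lambda(l)\sim\kappa l^d$. Let $r(t)>0$ be nonincreasing with limit $0$, and put $u(t)=\kappa r(t)^d$.
\begin{enumerate}
\item[(i)] $\kappa l^d\tau(\cdot,B_l)$ converges in law to the exponential distribution of mean $1$.
\item[(ii)] Both \eqref{loglaw} and \eqref{lil} hold.
\item[(iii)] The set of $x$ with $D_t(x)<r(t)$ for arbitrarily large $t$ is null or full according as $\int^\infty u\,dt$ converges or diverges.
\item[(iv)] Suppose also that the model is bounded, that $\Lambda(l)=\kappa l^d+O(l^{d+\delta})$ for some $\delta>0$, and that $tu(t)\to\infty$. Then the set of $x$ with $D_t(x)\ge r(t)$ for arbitrarily large $t$ is null or full according as
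\begin{equation}\label{RS}
\int^\infty u(t)\,e^{-tu(t)}\,dt
\end{equation}
converges or diverges.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (i) and \eqref{loglaw} follow from \eqref{sandwich} and \eqref{poissonlog}. We have $\tau(x,B_l)\ge t$ for $l=D_t$, and $\tau(x,B_l)\le t$ for $l>D_t$. So \eqref{sandwich} gives, almost surely, for each $\eps>0$ and all large $t$,
\begin{equation}\label{inverse}
(1-\eps)\,m((1+\eps)t)\le\kappa D_t^d\le(1+\eps)\,m((1-\eps)t).
\end{equation}
Under the assumptions of (iv) we may take $\eps=t^{-\delta}$, after decreasing $\delta$, because $D_t=t^{-1/d+o(1)}$.

The inequality $m(t)<u(t)$ holds for arbitrarily large $t$ exactly when $\Pi$ has infinitely many points under the graph of $u|_{[1,\infty)}$. This has probability $0$ or $1$ according as the area under the graph is finite or infinite. The condition is unaffected by rescaling $t$ and $u$, so \eqref{inverse} gives (iii).

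For the rest we use Klass's theorem \cite{Kl}. Let $Z_j$ be independent and identically distributed, and let $z_N$ be nondecreasing, with $\pi_N=\mathbb P(Z_1>z_N)\to0$ and $N\pi_N\to\infty$. The theorem says that $\max_{j\le N}Z_j\le z_N$ infinitely often with probability $0$ or $1$ according as $\sum\pi_Ne^{-N\pi_N}$ converges or diverges.

Take for $-Z_j$ the lowest height of $\Pi$ at times in $(j-1,j]$. Let $v$ be eventually nonincreasing, with $tv(t)\to\infty$ and $v(t)=O(t^{-1}\log^2t)$. With $z_N=-v(N)$ we have $\pi_N=1-e^{-v(N)}$, and the terms of the series are comparable to $v(N)e^{-Nv(N)}$. Since $y\mapsto ye^{-ty}$ decreases for $y>1/t$, the series and the corresponding integral converge together. Thus
\begin{equation}\label{klass}
\mathbb P\big(m(N)\ge v(N)\text{ infinitely often}\big)=
\begin{cases}0&\text{if }\int^\infty ve^{-tv}dt<\infty,\\ 1&\text{otherwise.}\end{cases}
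\end{equation}
The choice $v=b\,t^{-1}\log\log t$ gives $\limsup tm(t)/\log\log t=1$. By \eqref{inverse}, $\limsup\kappa tD_t^d/\log\log t=1$. This is equivalent to \eqref{lil}, by \eqref{loglaw} and because $D_t\ge l$ if and only if $\tau(x,B_l)\ge t$.

In (iv), replace $u$ by $\min(u,t^{-1}\log^2t)$. This does not affect the convergence of \eqref{RS}, and by what we just proved it changes the event by a null set. Define, for large $t$,
\[
v_-(t-t^{1-\delta}-1)=u(t)-u(t)^{1+\delta/2},\qquad v_+(t+t^{1-\delta})=u(t)+u(t)^{1+\delta/2}.
\]
Both functions are eventually nonincreasing. If $s$ denotes the argument of $v_\pm$ in these formulas, then $ds/dt\to1$, $v_\pm(s)\sim u(t)$ and $sv_\pm(s)=tu(t)+o(1)$. So the integrals for $v_-$, $v_+$ and $u$ converge or diverge together.

Since $u(t)^{\delta/2}\ge t^{-\delta/2}$, \eqref{inverse} with $\eps=t^{-\delta}$ gives two implications for large $t$. If $\kappa D_t^d\ge u(t)$, then $m(N)\ge v_-(N)$ for $N=\lfloor t-t^{1-\delta}\rfloor$. If $m(N)\ge v_+(N)$ and $N=t+t^{1-\delta}$, then $\kappa D_t^d\ge u(t)$. Applying \eqref{klass} to $v_-$ and $v_+$ finishes the proof.
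\end{proof}

\section{Symbolic models for hyperbolic flows}

We collect here the results which provide symbolic models. From now on $X$ is a closed Riemannian manifold and $\Phi$ is generated by a nowhere vanishing $C^2$ vector field $Z$.

\begin{definition}
An ergodic measure is \textbf{hyperbolic} if its only zero Lyapunov exponent is the one in the flow direction. Suppose that $\Phi$ preserves a smooth volume $\Leb$. A \textbf{hyperbolic component} is an invariant set $E$ of positive volume such that $\Leb|_E/\Leb(E)$ is ergodic and hyperbolic.
\end{definition}

By Pesin's theory \cite{Pe}, the set where the transverse exponents are nonzero is, up to a null set, a countable union of hyperbolic components. The measure on each of them satisfies the entropy formula.

\begin{theorem}[\cite{Bo,BR}]\label{bowen}
An equilibrium measure of a H\"older potential for a transitive Anosov flow is the image, under a H\"older semiconjugacy, of the suspension of a Gibbs measure on a transitive subshift of finite type, with a positive H\"older roof. An invariant smooth volume is such an equilibrium measure.
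\end{theorem}

\begin{theorem}[{\cite[\S10]{ALP}; in dimension three \cite{LS,LLS}}]\label{coding}
Let $\mu$ be ergodic and hyperbolic. There are a transitive countable Markov shift $\Sigma$, an ergodic measure $\nu'$ on it, a H\"older roof $\rho'$ bounded away from $0$ and $\infty$, and a H\"older map $\pi:\Sigma\to X$ with $\pi\sigma w=\Phi^{\rho'(w)}\pi w$, such that $\mu$ is the image of the suspension of $\nu'$. If $\mu$ is an equilibrium measure of a H\"older potential, or satisfies the entropy formula, then $\nu'$ is an equilibrium measure of a bounded H\"older potential of zero pressure.
\end{theorem}

The last assertion is the reduction used to prove \cite[Theorem 1.2]{ALP}. The coding is finite-to-one on recurrent sequences, so it preserves entropy. In the second case the potential is minus the logarithm of the unstable Jacobian, which is a H\"older function of the code. Ruelle's inequality bounds its pressure by $0$, and the entropy formula says that $\nu'$ attains this bound.

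By \cite{BuS}, in the form given in \cite[\S3]{LLS}, such a measure has conditional probabilities $\nu'(w_0\mid w_1,w_2,\dots)=\mathfrak g(w)$ with
\begin{equation}\label{gfun}
|\log\mathfrak g(w)-\log\mathfrak g(w')|\le C\theta^k\quad\text{if $w_j=w'_j$ for $0\le j<k$, where $k\ge2$.}
\end{equation}

\begin{corollary}\label{models}
The measures of Theorem \ref{bowen} have bounded symbolic models. Ergodic hyperbolic equilibrium measures of H\"older potentials, and normalized volumes of hyperbolic components, have symbolic models.
\end{corollary}

\begin{proof}
In the first case, pass to a power of the shift on a cyclic component to make it mixing. Gibbs measures are then exponentially $\psi$-mixing \cite[Chapter 1]{Bo2}, which implies (M3). The other properties follow from H\"older continuity.

In the second case, induce on a cylinder $\{w_0=\mathsf a\}$ of positive measure. The new alphabet consists of the first return words, $\Omega$ is the full shift on it, and $\rho$ is the sum of $\rho'$ along the word $\omega_0$. Kac's formula gives $\bar\rho<\infty$ and (M1).

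Suppose that $\omega,\omega'$ agree for $|j|\le k$. Around each position of the word $\omega_0$, the original sequences agree for at least $k$ symbols on both sides. So the corresponding pieces of $\Gamma(\omega)$ and $\Gamma(\omega')$ are $C\theta^k$-close, however long the word is. This is (M2).

The conditional probability of $\omega_0$ given $\omega_1,\omega_2,\dots$ is the product of $\mathfrak g$ along $\omega_0$. Every word starts with $\mathsf a$. Hence, by \eqref{gfun}, the logarithm of this product varies by at most $C\sum_{i\ge k}\theta^i$ when $\omega_0,\dots,\omega_{k-1}$ are fixed, for every $k\ge1$. The one-sided induced shift is therefore a Gibbs--Markov map with full branches. Such maps are exponentially $\psi$-mixing \cite{AD}, which gives (M3).
\end{proof}

\section{Logarithm law without decay of correlations}

Let $E$ be a hyperbolic component and $\mu$ its normalized volume. To treat balls in $X$ and balls in a base manifold together, let $h:X\to N$ be a $C^2$ submersion onto a closed Riemannian manifold of dimension $d+1\ge2$. Write $\Leb=\int_N\Leb_z\,dz$, where $\Leb_z$ is carried by $h^{-1}(z)$ and depends continuously on $z$.

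\begin{theorem}\label{volume}
Suppose that $dh(Z)$ never vanishes and that, for $\mu$-almost every $x$, $h(\Phi^tx)\ne h(x)$ for all $t>0$. For $h_*\mu$-almost every $z$, the targets $B_l=h^{-1}B(z,l)$ satisfy \eqref{sandwich} with
\[
\Lambda(l)\sim\kappa(z)\,l^d,\qquad\kappa(z)=\frac{b_d}{\Leb(E)}\int_E|dh(Z)|\,d\Leb_z>0.
\]
In particular (i)--(iii) of Corollary \ref{laws} hold.
\end{theorem}

The assumptions hold when $h$ is the identity, because $\mu$-almost no point is periodic. The targets are then the balls of $X$.

We start with some elementary observations. The curves $t\mapsto h(\Phi^tx)$ have speed bounded below, speed at most some $v_1$, and bounded acceleration. So the squared distance to $z$ is uniformly convex along them while they are in a ball of fixed radius around $z$. Hence, uniformly in $z$ and small $l$, visits last $O(l)$ and distinct entries are separated by at least some $t_0>0$. After each entry the orbit stays in $B_{2l}$ for a time $l/v_1$. Therefore
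\begin{equation}\label{crude}
\lambda(l)\le(v_1/l)\,\mu(B_{2l})\le Cl^d.
\end{equation}
Fix a model given by Corollary \ref{models}.

\begin{lemma}\label{slow}
For $\hat\mu$-almost every $(\omega,s)$ there is $R$ such that, with $x=\Phi^s\pi\omega$,
\begin{equation}\label{good}
S_j(\omega)\le Rj\quad(j\ge1),\qquad\dist(h(x),h(\Phi^tx))\ge R^{-1}t^{-3/d}\quad(t\ge t_0/2).
\end{equation}
\end{lemma}

\begin{proof}
The first condition follows from the ergodic theorem. For the second, fix $R'$, let $j$ be large and put $\epsilon=j^{-3/d}$. Let $F_j$ be the set of $(\omega,s)$ with $\rho(\omega)\le R'$ such that $h(\Gamma(\sigma^j\omega))$ meets $B(h(x),\epsilon)$.

Cover $N$ by $O(\epsilon^{-d-1})$ balls $B(z_i,\epsilon)$. Let $\Omega_i$ be the union of the cylinders on the coordinates $|k|\le j/3$ containing a sequence whose arc meets $h^{-1}B(z_i,2\epsilon)$. By (M2), the arc of every sequence in $\Omega_i$ meets $h^{-1}B(z_i,3\epsilon)$. So $\nu(\Omega_i)\le C\epsilon^d$, by \eqref{crude} and the upper bound in \eqref{entries}.

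If $(\omega,s)\in F_j$, then for some $i$ we have $h(x)\in B(z_i,\epsilon)$ and $\omega\in\Omega_i\cap\sigma^{-j}\Omega_i$. For given $\omega$ and $i$, such $s$ form a set of length $O_{R'}(\epsilon)$. By (M3),
\[
\hat\mu(F_j)\le C_{R'}\,\epsilon\cdot\epsilon^{-d-1}(\epsilon^{2d}+\theta^{j/3})=O_{R'}(j^{-3}).
\]
By Borel--Cantelli, and since $R'$ is arbitrary, almost surely $h(x)$ is at distance at least $j^{-3/d}$ from the image of arc $j$ for all large $j$. The point $\Phi^tx$ lies in an arc with $j\le(t+s)/\rho_0$, so the second condition holds for large $t$. For bounded $t\ge t_0/2$ it follows from continuity and the assumption $h(\Phi^tx)\ne h(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{volume}]
We check the assumptions of Proposition \ref{identify}.

Let $F$ be continuous on $X$, and weight each entry by the value of $F$ at the entry point. The weighted rate of entries with respect to $\Leb$ is the flux
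\[
\int_{\partial B(z,l)}\int F\,\langle dh(Z),\mathbf n_y\rangle^+\,d\Leb_y\,dy=l^d\Big(b_d\int F\,|dh(Z)|\,d\Leb_z+o(1)\Big).
\]
Here $\mathbf n_y$ is the inward normal, and we used $\int_{S^d}\langle w,\mathbf n\rangle^+d\mathbf n=b_d|w|$.

With the weight $1_E$ the rate is $\Leb(E)\lambda(l)$. Since $E$ is invariant and $F$ is uniformly continuous, the argument for \eqref{crude} bounds the difference between the two rates by
\[
\frac{v_1}{l}\int_{B_{2l}}\big(|1_E-F|+o(1)\big)\,d\Leb.
\]
By Lebesgue differentiation on $N$, for almost every $z$ this is at most
\[
Cl^d\Big(\int|1_E-F|\,d\Leb_z+o(1)\Big).
\]
Choose continuous $F_i$ with $\sum_i\|1_E-F_i\|_{L^1(\Leb)}<\infty$. Then $\int|1_E-F_i|\,d\Leb_z\to0$ for almost every $z$. This proves $\lambda(l)\sim\kappa(z)l^d$. The density of $h_*\mu$ is $\Leb_z(E)/\Leb(E)$, so $\kappa(z)>0$ for $h_*\mu$-almost every $z$.

Now let $\mathcal B_R$ be the set where \eqref{good} fails. Consider a point $(\omega,s)$ that follows a crowded entry by a time at most $l/v_1$, and suppose that it is not in $\mathcal B_R$. Its next entry occurs after a time $t\in[t_0/2,\,2Rl^{-d/10}]$, and $\dist(h(x),h(\Phi^tx))\le3l$. Then \eqref{good} gives $3l\ge c_Rl^{3/10}$, which is false for small $l$. So all such points lie in $\mathcal B_R$, and
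\[
\lambda^*(l)\le(v_1/l)\,\hat\mu\big(\mathcal B_R\cap\{x\in B_{2l}\}\big).
\]
The image of $\hat\mu|_{\mathcal B_R}$ on $N$ has a density $\beta_R$. By Lemma \ref{slow}, $\beta_R\downarrow0$ almost everywhere as $R\to\infty$ through the integers. Lebesgue differentiation gives $\limsup l^{-d}\lambda^*(l)\le C\beta_R(z)$ for almost every $z$ and all $R$. Hence $\lambda^*(l)=o(l^d)$.
\end{proof}

For singular measures the same method gives the exponent.

\begin{proposition}
Let $\mu$ be an ergodic hyperbolic equilibrium measure of a H\"older potential. For $\mu$-almost every $y$ at which the local dimension $d_\mu(y)$ exists and exceeds $1$, the balls $B_l=B(y,l)$ satisfy \eqref{loglaw} with $d=d_\mu(y)-1$.
\end{proposition}

\begin{proof}
The first inequality in \eqref{crude} is valid for any invariant measure. It gives $Q(l)\le C\mu(\cC_l)\le l^{d+o(1)}$.

Let $\mu_R$ be the image in $X$ of $\hat\mu|_{\{\rho\le R\}}$. An arc with $\rho\le R$ spends a time $O_R(l)$ in $B_l$, so $Q(l)\ge c_R\,\mu_R(B_l)/l$. Since $\mu_R\uparrow\mu$, Besicovitch's differentiation theorem shows that for almost every $y$ the ratio $\mu_R(B_l)/\mu(B_l)$ has a positive limit for some $R$. Thus $Q(l)=l^{d+o(1)}$, and $\Lambda(l)=l^{d+o(1)}$ by \eqref{sizeQ}. Apply \eqref{sandwich} and \eqref{poissonlog}.
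\end{proof}

\section{Sharp logarithm law for the geodesic flow}

Let $M$ be a closed connected manifold of dimension $n\ge2$ with a $C^4$ Riemannian metric, and let $\Phi^t$ be its geodesic flow on $T^1M$. Denote by $\pi_1:T^1M\to M$ the projection and by $\varsigma_q$ the uniform probability on $T^1_qM$. For $p\in M$ take $f(x)=\dist(\pi_1x,p)$. The targets are then the sets $U_r(p)$, and $D_t$ is the distance from $p$ to the geodesic segment of length $t$. The following result strengthens Theorem \ref{gn}.

\begin{theorem}\label{negative}
Suppose that $M$ has negative sectional curvature, and let $\kappa=b_{n-1}/\Vol(M)$. For every $p\in M$ there are $\delta>0$ and a coupling of $\Pi$ with a Liouville distributed vector $x$ such that almost surely, for all small $r$,
\[
(1-r^\delta)\,T\big((1+r^\delta)\kappa r^{n-1}\big)\le\tau(x,U_r(p))\le(1+r^\delta)\,T\big((1-r^\delta)\kappa r^{n-1}\big).
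\]
\end{theorem}

To reach every $p$ we replace Lemma \ref{slow} by a geometric estimate, which is a form of the classical shadow lemma.

\begin{lemma}\label{shadow}
Suppose that $M$ has negative curvature. For small $r$, $q\in\partial B(p,r)$ and $t\ge1$, the set of $v\in T^1_qM$ whose geodesic has an entry into $B(p,r)$ at a time in $(0,t]$ has $\varsigma_q$-measure at most $Ctr^{n-1}$.
\end{lemma}

\begin{proof}
We work in the universal cover, with curvature at most $-\alpha^2$, and lift $p$ and $q$ to points at distance $r$. Let $r_0$ be a quarter of the injectivity radius of $M$, and let $r\le r_0/2$. Balls are convex, so a geodesic as in the statement meets $B(y,r)$ for some other lift $y$ of $p$. The balls $B(y,r_0)$ are disjoint and at distance greater than $r_0$ from $q$.

Write the volume in polar coordinates at $q$ as $J(v,s)\,ds\,d\varsigma_q(v)$. We claim that on each $B(y,r_0)$ the function $J$ is uniformly comparable to a constant $J_y$.

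We have $\partial_s\log J=\operatorname{tr}U$, where $U$ is the shape operator of the sphere centred at $q$. Let $U^u$ be the shape operator of the unstable horosphere along the same geodesic. Both are at least $\alpha I$ and solve the same Riccati equation. Their difference $\Delta$ solves $\Delta'=-U\Delta-\Delta U^u$, so $\|\Delta(s)\|\le Ce^{-2\alpha s}$ for $s\ge r_0$. Hence
\[
J(v,s)\asymp\exp\int_0^s\operatorname{tr}U^u(\Phi^{s'}v)\,ds'\qquad(s\ge r_0).
\]
The function $\operatorname{tr}U^u$ is H\"older on $T^1M$, because the unstable distribution of an Anosov flow is. Two geodesic segments from $q$ ending in $B(y,r_0)$ have lengths differing by at most $2r_0$. If one has length $s$, their tangent vectors at time $s'\le s$ are $Ce^{-\alpha(s-s')}$-close, by comparison with constant curvature. The claim follows.

Let $O_y$ be the set of directions whose ray meets $B(y,r)$. Such a ray spends a time at least $r$ in $B(y,2r)$. So $rJ_y\,\varsigma_q(O_y)\le C\Vol B(y,2r)$, which gives $\varsigma_q(O_y)\le Cr^{n-1}/J_y$. Computing the volume of $B(y,r_0)$ in polar coordinates gives
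\[
\frac1{J_y}\le C\iint1_{B(y,r_0)}(\exp_qsv)\,ds\,d\varsigma_q(v).
\]
By disjointness, the sum of the right sides over the lifts with $\dist(q,y)\le t+r$ is at most $Ct$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
The flow is a transitive Anosov flow, so it has a bounded model by Corollary \ref{models}. Visits last at most $2r$. By Santal\'o's formula, entries at $(q,v)$ with $q\in\partial B(p,r)$ occur at the rate $\Vol(M)^{-1}\langle v,\mathbf n_q\rangle^+d\varsigma_q(v)\,dq$. The sphere $\partial B(p,r)$ has area $nb_nr^{n-1}(1+O(r^2))$, and the mean of $\langle v,\mathbf n_q\rangle^+$ is $b_{n-1}/(nb_n)$. Thus
\[
\lambda(r)=\kappa r^{n-1}(1+O(r^2)).
\]
Take $d=n-1$. The roof is bounded, so a crowded entry is followed by another entry within a time $Cr^{-d/10}$. Lemma \ref{shadow} gives $\lambda^*(r)\le Cr^d\,r^{-d/10}\,r^d$. By Proposition \ref{identify}, $\Lambda(r)=\kappa r^d(1+O(r^{\delta'}))$. The statement follows from Theorem \ref{main}, after decreasing $\delta$.
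\end{proof}

We can now describe exactly how slowly a typical geodesic may approach $p$.

\begin{proposition}\label{test}
In the setting of Theorem \ref{negative}, all four conclusions of Corollary \ref{laws} hold for every $p$, with $d=n-1$. In particular, let $r(t)$ be nonincreasing with $r(t)\to0$ and $tr(t)^{n-1}\to\infty$. If
\[
\int^\infty r(t)^{n-1}\exp\big(-\kappa\,t\,r(t)^{n-1}\big)\,dt<\infty,
\]
then almost every geodesic satisfies $D_t<r(t)$ for all large $t$. If the integral diverges, almost no geodesic does. Moreover \eqref{second} holds.
\end{proposition}

\begin{proof}
The assumptions of Corollary \ref{laws}(iv) were checked in the previous proof. For \eqref{second}, take $tu(t)=\log\log t+b\log\log\log t$. With $s=\log\log t$, the integral \eqref{RS} converges together with $\int^\infty s^{1-b}ds$, that is, exactly when $b>2$.
\end{proof}

Finally we drop the assumption of negative curvature. Recall that, in nonpositive curvature, a unit vector is \emph{regular} if its geodesic has no nonzero parallel normal Jacobi field. The regular vectors form an open invariant set $\Reg$, and $M$ has \emph{rank one} if $\Reg\ne\emptyset$. In that case $\Reg$ is a hyperbolic component for the Liouville measure \cite{Pe,BB}.

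\begin{theorem}\label{rankone}
Let $M$ be any closed Riemannian manifold as above, and let $E$ be a hyperbolic component for the Liouville measure. For almost every $p$ with $\varsigma_p(E)>0$, the targets $U_r(p)$ satisfy \eqref{sandwich} for the normalized measure on $E$, with
\[
\Lambda(r)\sim\frac{b_{n-1}\,\varsigma_p(E)}{\int_M\varsigma_q(E)\,dq}\;r^{n-1}.
\]
So (i)--(iii) of Corollary \ref{laws} hold with $d=n-1$. If $M$ is nonpositively curved of rank one and $E=\Reg$, this is true for almost every $p\in M$.
\end{theorem}

\begin{proof}
We apply Theorem \ref{volume} with $h=\pi_1$, for which $|dh(Z)|=1$. Almost every geodesic $\gamma$ in $E$ is not closed. For such a geodesic, $\gamma(s)=\gamma(t)$ with $s\ne t$ forces $\dot\gamma(s)\ne\pm\dot\gamma(t)$. These pairs $(s,t)$ are therefore isolated, hence countable. By invariance and Fubini's theorem, almost no vector of $E$ returns to its own base point. This proves the first part.

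It remains to see that $\varsigma_p(\Reg)>0$ for every $p$ in the rank one case. As $\Reg$ is open, one regular vector at $p$ is enough. Choose a regular $v$ and $t_i\to\infty$ with $\Phi^{t_i}v\to v$. In the universal cover, let $w$ be the vector at a lift of $p$ that is forward asymptotic to a lift of $v$. After applying deck transformations, a subsequence of $\Phi^{t_i}w$ converges to a vector whose geodesic stays at bounded distance from that of $v$ for all times. By the flat strip theorem and the regularity of $v$, the two geodesics coincide. The limit is thus regular, and so is $w$, because $\Reg$ is open and invariant.
\end{proof}

\begin{remark}
Theorem \ref{rankone} says nothing about singular geodesics or about an exceptional null set of points $p$. Our proof of the integral test of Proposition \ref{test} needs a power saving, which an integrable roof alone does not provide.
\end{remark}

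\end{document}
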